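\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
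\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}\newcommand{\fG}{\mathfrak G}

\begin{document}

\title{A structure theory for connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a connected Hopf algebra of finite Gel'fand-Kirillov dimension over an algebraically closed field of characteristic $0$. The basic structure theorems for finite dimensional Lie algebras are extended to $H$. It has a solvable radical, which is a quantum homogeneous space and an iterated Ore extension, and the quotients by such radicals are classified. The algebra $H$ is residually finite dimensional, its finite dimensional simple modules are determined, and their tensor products are shown to be semisimple. The iterated Hopf Ore extensions are characterised, and several questions of Brown and Gilmartin are answered.
\end{abstract}

\maketitle

\section{Introduction}

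\subsection{} Let $k$ be an algebraically closed field of characteristic $0$, and let $H$ be a connected Hopf $k$-algebra with $\GK H<\infty$. The cocommutative examples are the enveloping algebras of finite dimensional Lie algebras. Their theory rests on a few fundamental results: the existence of the solvable radical, the classification of the semisimple algebras, and the theorems of Ado, Lie, Weyl and Chevalley on representations.

In general $H$ need not be an enveloping algebra, even as an algebra \cite{BGZ}. It is a filtered deformation of a polynomial algebra \cite{Zh}, and so are its coideal subalgebras \cite{BG}. Finer structure is available in dimension at most $4$ \cite{Zh,WZZ}, in the graded case \cite{ZSL}, and for iterated Hopf Ore extensions \cite{BOZZ,YZ}. Brown and Gilmartin asked for a theory of the solvable radical valid for every $H$ \cite[Question 6.6]{BG}. This paper supplies one, together with analogues of the other results just listed.

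\subsection{The radical} A left coideal subalgebra $T$ of $H$ is \emph{normal} if $T^+H$ is a two-sided ideal, in which case it is a Hopf ideal. Call a normal $T$ \emph{solvable} if its finite dimensional simple modules all have dimension $1$. Call $H$ \emph{radical-free} if its only solvable normal left coideal subalgebra is $k$.

\begin{theorem}\label{A} Let $H$ be a connected Hopf $k$-algebra with $\GK H<\infty$.
\begin{enumerate}
\item There is a solvable normal left coideal subalgebra $R$ of $H$ containing all the others.
\item $R=k[x_1][x_2;\partial_2]\cdots[x_m;\partial_m]$ is an iterated Ore extension by derivations, each term of which is a left coideal subalgebra of $H$. Every prime ideal of $R$ is completely prime.
\item $\overline H:=H/R^+H$ is radical-free, and $H$ is a crossed product $R\#_\sigma\overline H$.
\end{enumerate}
\end{theorem}

We call $R$ the \emph{radical} of $H$. It need not be a Hopf subalgebra (Example \ref{parabolic}), so quantum homogeneous spaces cannot be avoided here. The possible quotients $\overline H$ can be listed.

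\begin{theorem}\label{B} The following hold for connected Hopf $k$-algebras of finite Gel'fand-Kirillov dimension.
\begin{enumerate}
\item The radical-free ones are classified by the isomorphism classes of triples $(\fs,\fu,\omega)$. Here $\fs$ is a semisimple Lie algebra, $\fu$ is a subalgebra consisting of nilpotent elements, and $\omega$ is a nondegenerate $2$-cocycle on $\fu$.
\item The Hopf algebra $H(\fs,\fu,\omega)$ attached to a triple has dimension $\dim\fs$. Its finite dimensional modules form a tensor category equivalent to that of $\fs$, by an equivalence preserving dimensions.
\item $H$ is radical-free if and only if every finite dimensional $H$-module is semisimple.
\item The nontrivial ones with no Hopf ideals except $0$ and $H^+$ are $k[x]$ and the $H(\fs,\fu,\omega)$ with $\fs$ simple.
\end{enumerate}
\end{theorem}

\subsection{Representations} For general $H$ it is not evident that there is any finite dimensional module with nontrivial action. In fact there are enough to separate points, and the simple ones are as for a Lie algebra.

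\begin{theorem}\label{C} Let $H$ be as in Theorem \ref{A}, with $\overline H=H(\fs,\fu,\omega)$.
\begin{enumerate}
\item There is a finite dimensional $H$-module $W$ with $\bigcap_{m\ge0}\operatorname{Ann}_H W^{\otimes m}=0$. Hence $H$ and all its quantum homogeneous spaces are residually finite dimensional.
\item Every finite dimensional simple $H$-module has the form $\chi\otimes V$, for a unique character $\chi$ of $H$ and a unique simple $\overline H$-module $V$. So these modules are parametrised by the pairs consisting of a character of $H$ and a dominant weight of $\fs$.
\item A tensor product of finite dimensional simple $H$-modules is semisimple.
\end{enumerate}
\end{theorem}

\subsection{Flags} The remaining parts of \cite[Question 6.6]{BG} concern complete flags and iterated Hopf Ore extensions (IHOEs). They are governed by a second semisimple Lie algebra $\fl(H)$, defined in \S\ref{double}, which may be nonzero even when $H=R$.

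\begin{theorem}\label{D} Let $H$ be as in Theorem \ref{A}.
\begin{enumerate}
\item $H$ is an IHOE if and only if every simple summand of $\fl(H)$ is $\mathfrak{sl}_2$.
\item $H$ has a complete flag of normal left coideal subalgebras if and only if it is a solvable IHOE.
\item If $\GK H\le7$ then $H$ is an IHOE. In dimension $8$ there is a solvable $H$ which is not.
\end{enumerate}
\end{theorem}

Part (1) was proved for enveloping algebras in \cite{BOZZ}. The first sentence of (3) was known with $4$ in place of $7$; see \cite{WZZ,YZ}. Questions 6.4 and 6.5 of \cite{BG}, on lifts of unipotent groups, are answered in \S\ref{lifts}.

\subsection{Methods} The starting point is a theorem of Etingof and Gelaki \cite{EG}, based on the quantisation functor of Etingof and Kazhdan \cite{EK1,EK2}. It identifies connected Hopf algebras with conilpotent Lie bialgebras. The identification matches Hopf subalgebras and Hopf quotients with their Lie counterparts. It does not by itself describe the modules or the ring structure of $H$, and in a Lie bialgebra there is no formal reason for the solvable radical to be a coideal.

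The latter difficulty is removed by a property of the Drinfeld double which is special to the conilpotent case (Lemma \ref{key}). The Ore extensions are then built by pulling flags back along Hopf quotients. Modules are constructed by quantising an infinite dimensional Lie bialgebra, and are classified by means of a second filtration, whose associated graded algebra is $U(\fs)$.

\subsection{Layout and notation} Background is collected in \S2, and the double is studied in \S3. Theorem \ref{C}(1) is proved in \S4 and Theorem \ref{A} in \S5. The proofs of Theorems \ref{B} and \ref{C} are completed in \S6. Theorem \ref{D} and examples occupy \S7, and \S8 records what remains open.

Throughout, $k$ is algebraically closed of characteristic $0$. The structure maps of a Hopf algebra are $\Delta,\epsilon,S$, and we write $\Delta(h)=h_1\otimes h_2$ and $T^+=T\cap\ker\epsilon$. Unless stated otherwise, $H$ is connected with $\GK H<\infty$, and degrees refer to the coradical filtration. Numbered references to \cite{BG} are to the arXiv version of June 2015.

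\section{Preliminaries}

\subsection{Coideal subalgebras} We use three known facts.
\begin{itemize}
\item[(C1)] The map $T\mapsto H/T^+H$ is a bijection from the left coideal subalgebras of $H$ to its quotient right $H$-module coalgebras. The inverse sends $\pi$ to $H^{\operatorname{co}\pi}=\{h:h_1\otimes\pi(h_2)=h\otimes\pi(1)\}$. Moreover $H$ is free over $T$, and is injective as a comodule over $H/T^+H$. See \cite[Theorem 1.3]{Mas} and \cite[Proposition 2.3]{BG}.
\item[(C2)] If $T\subseteq T_1$ are left coideal subalgebras, then $\gr T\subseteq\gr T_1\subseteq\gr H$ are polynomial algebras on nested sets of homogeneous generators. These sets have $\GK T$, $\GK T_1$ and $\GK H$ elements. In particular $T=T_1$ if their dimensions agree \cite[Lemmas 4.1, 5.2]{BG}.
\item[(C3)] The graded dual of $\gr H$ is an enveloping algebra \cite[Proposition 5.5]{BG}. Hence the convolution algebra $H^*$ is a domain.
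\end{itemize}

\begin{lemma}\label{normal} Let $T$ be normal, and let $\pi:H\to H'=H/T^+H$ be the quotient map.
\begin{enumerate}
\item $\GK T+\GK H'=\GK H$.
\item $T$ is stable under the adjoint action $\ad(h)t=h_1tS(h_2)$.
\item $H$ is a crossed product $T\#_\sigma H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\gr H=(\gr T)[y_1,\dots,y_r]$. Ordered monomials in lifts of the $y_i$ form a left $T$-basis of $H$. So $H'$, with the image filtration, has associated graded algebra $k[y_1,\dots,y_r]$.

(2) Applying $(1\otimes\pi)\Delta$ to $h_1tS(h_2)$ gives $h_1tS(h_4)\otimes\pi(h_2S(h_3))=\ad(h)t\otimes1$.

(3) By injectivity there is a unital colinear map $H'\to H$. It is convolution invertible because $H'$ is connected. Now apply \cite[Theorem 7.2.2]{Mo}.
\end{proof}

\subsection{Steps of dimension one} For left coideal subalgebras $T\subset T_1$, put
$$Y(T,T_1)=\{y\in T_1:\Delta(y)\in1\otimes y+H\otimes T\}.$$

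\begin{definition} The inclusion $T\subset T_1$ is a \emph{derivation step} if $\GK T_1=\GK T+1$ and $[y,T]\subseteq T$ for all $y\in Y(T,T_1)$.
\end{definition}

\begin{lemma}\label{steps} Let $T\subset T_1$ be left coideal subalgebras with $\GK T_1=\GK T+1$.
\begin{enumerate}
\item If this is a derivation step, then $T_1=T[x;\partial]$ for a derivation $\partial$ of $T$.
\item If $T_1$ lies in a Hopf subalgebra in which $T$ is normal, then this is a derivation step.
\item Let $\pi:H\to H'$ be a Hopf surjection, and let $T'\subset T_1'$ be a derivation step in $H'$. Suppose that $T$ and $T_1$ are the inverse images of $H\otimes T'$ and $H\otimes T_1'$ under $(1\otimes\pi)\Delta$. Then $T\subset T_1$ is a derivation step.
\item If $T$ and $T_1$ are Hopf subalgebras, then $T_1=T[x;\sigma,\partial]$ for an automorphism $\sigma$ and a $\sigma$-derivation $\partial$ of $T$.
\end{enumerate}
\end{lemma}
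\begin{proof}
By (C2), $\gr T_1=(\gr T)[\bar x]$ with $\bar x$ homogeneous, of degree $e$ say. Lift $\bar x$ to $x\in T_1^+$. Then $T_1=\bigoplus_jTx^j=\bigoplus_jx^jT$. Elements of $T_1$ of degree less than $e$ lie in $T$, so $x\in Y(T,T_1)$. This proves (1).

(2) We may assume that $T$ is normal in $H$. The coaction $\rho:H\to H\otimes H/T^+H$ is then an algebra map. For $y\in Y(T,T_1)$ we have $\rho(y)=1\otimes\bar y+y'\otimes1$ for some $y'\in H$, while $\rho(t)=t\otimes1$ for $t\in T$. So $\rho([y,t])\in H\otimes1$, and hence $[y,t]\in T$.

(3) Put $\rho=(1\otimes\pi)\Delta$. Note that $\pi(T)\subseteq T'$ and $\pi(T_1)\subseteq T_1'$. If $y\in Y(T,T_1)$, then $\pi(y)\in Y(T',T_1')$ and $\rho(y)\in1\otimes\pi(y)+H\otimes T'$. Therefore $\rho([y,T])\subseteq H\otimes T'$, as required.

(4) Let $p:T_1\to C=T_1/T^+T_1$ be the quotient map and put $\rho=(1\otimes p)\Delta$, a left $T$-linear map. The elements $c_j=p(x^j)$ form a basis of $C$. Since $\gr C=k[\bar x]$ with $\bar x$ primitive, the primitive space of $C$ is $kc_1$. Comparing degrees gives
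$$\rho(x^j)\in1\otimes c_j+T_1\otimes\textstyle\sum_{i<j}kc_i.$$
It follows that $\rho^{-1}(T_1\otimes(kc_0+kc_1))=T+Tx$.

For $t\in T$ the element $c_1t$ is primitive, because $\Delta(t)\in T\otimes T$. Thus
$$\rho(xt)=xt\otimes c_0+t_1\otimes c_1t_2\in T_1\otimes(kc_0+kc_1).$$
So $xT\subseteq T+Tx$. The same argument in the opposite algebra gives $Tx\subseteq T+xT$, and (4) follows.
\end{proof}

\subsection{Quantisation}\label{quant} For a Lie bialgebra $(\fg,\delta)$, set $\fg_{(0)}=0$ and
$$\fg_{(m)}=\delta^{-1}\Big(\sum_{i+j=m,\ i,j\ge1}\fg_{(i)}\otimes\fg_{(j)}\Big).$$
The cocycle identity gives, by induction,
\begin{equation}\label{drop}[\fg_{(i)},\fg_{(j)}]\subseteq\fg_{(i+j-1)}.\end{equation}
Call $\fg$ \emph{conilpotent} if $\fg=\bigcup_m\fg_{(m)}$. In finite dimension this means that the Lie algebra $\fg^*$ is nilpotent, and the $\fg_{(m)}$ are the annihilators of the terms of its lower central series. Conilpotent Lie bialgebras are the same thing as Poisson prounipotent groups.

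\begin{theorem}[Etingof--Gelaki \cite{EG}, using \cite{EK1,EK2}]\label{EG} There is an equivalence $\Q$ from the category of all conilpotent Lie bialgebras to the category of all connected Hopf algebras, with the following properties.
\begin{enumerate}
\item On underlying vector spaces, $\Q$ is the symmetric algebra functor $\operatorname{Sym}$. The product and coproduct of $\Q(\fg)$ are locally finite sums of universal expressions, composed of brackets, cobrackets and permutations of tensor factors.
\item Discarding the terms which involve a cobracket leaves $U(\fg)$. Discarding those which involve a bracket leaves the coordinate ring of the prounipotent group with Lie coalgebra $\fg$.
\end{enumerate}
\end{theorem}

We use the universal coordinates in which the two identifications in (2) are given by symmetrisation and by the exponential map.

Filter $\operatorname{Sym}(\fg)$ by means of the $\fg_{(m)}$. Cobrackets preserve this filtration, and brackets lower it by (\ref{drop}). So the associated graded Hopf algebra of $\Q(\fg)$ is $\operatorname{Sym}(\gr\fg)$, the coordinate ring of the group with Lie coalgebra $\gr\fg$. This is coradically graded, so the filtration is the coradical filtration. Consequently $\GK\Q(\fg)=\dim\fg$.

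A \emph{bi-ideal} of $\fg$ is an ideal which is also a coideal. By (1), a morphism $f$ is injective or surjective exactly when $\Q(f)$ is. So the Hopf subalgebras of $H=\Q(\fg)$ correspond to the sub-bialgebras of $\fg$, and the Hopf ideals of $H$ correspond to the bi-ideals of $\fg$. For a bi-ideal $\fa$, let $T(\fa)$ be the algebra of coinvariants of $H\to\Q(\fg/\fa)$. By (C1) and Lemma \ref{normal}, the $T(\fa)$ are all the normal left coideal subalgebras, and
\begin{equation}\label{dimT}\GK T(\fa)=\dim\fa.\end{equation}
Finally, by (2), $\Q(\fg)$ is commutative exactly when $\fg$ is abelian. Thus the largest commutative quotient of $H$, which is a Hopf algebra, is $\Q(\fg/[\fg,\fg])$.

\section{The double}\label{double}

\subsection{Definitions} From now on $H=\Q(\fg)$, with $\dim\fg<\infty$. Let $\fn=\fg^*$, and let $\fd=\fg\oplus\fn$ be the Drinfeld double. It has a nondegenerate invariant symmetric form, for which $\fg$ and $\fn$ are Lagrangian subalgebras. Put
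$$\fr=\rad\fd,\qquad\fl=\fl(H)=\fd/\fr.$$
The algebra $\fn$ acts nilpotently on itself and on $\fd/\fn\cong\fn^*$. So its elements are ad-nilpotent in $\fd$.

\begin{lemma}\label{dictionary} Let $\fh$ and $\fa$ be subspaces of $\fg$.
\begin{enumerate}
\item $\fh$ is a sub-bialgebra if and only if $\fq=\fn\oplus\fh$ is a subalgebra of $\fd$. The double of $\fh$ is then $\fq/\fq^\perp$.
\item $\fa$ is a bi-ideal if and only if $\fa^\perp$ is a subalgebra of $\fd$.
\end{enumerate}
Every subalgebra containing $\fn$ arises in (1), and every subalgebra containing $\fg$ arises in (2).
\end{lemma}
\begin{proof}
We have $\fq^\perp=\fh^\perp\cap\fn$. By invariance, $[\fn,\fh]\subseteq\fq$ if and only if $\fq^\perp$ is an ideal of $\fn$, that is, if and only if $\fh$ is a subcoalgebra. If $\fq$ is a subalgebra, then $\fq^\perp$ is an ideal of $\fq$, and $(\fq/\fq^\perp,\fh,\fn/\fq^\perp)$ is a Manin triple. Part (2) is the same statement with $\fg$ and $\fn$ exchanged.
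\end{proof}

\subsection{The annihilator of the radical} The ideal $\fr^\perp$ is familiar from the theory of quadratic Lie algebras \cite{MR}. In our situation it has the following extra property.

\begin{lemma}\label{key} $\fr^\perp$ is an abelian ideal of $\fd$, and $\fr^\perp\subseteq\fr$.
\end{lemma}
\begin{proof}
As a $\fd$-module, $\fr^\perp\cong\fl^*$. So $[\fr,\fr^\perp]=0$, and it suffices to prove the inclusion. Identify $\fl^*$ with $\fl$ by the Killing form. The composite $\theta:\fr^\perp\to\fd\to\fl$ becomes a module endomorphism of $\fl$, so it is a scalar on each simple summand.

The image of $\fn$ in $\fl$ consists of nilpotent elements. It therefore lies in the nilradical $\fm$ of a Borel subalgebra $\fb$. Let $\widetilde\fm\supseteq\fn+\fr$ be the inverse image of $\fm$ in $\fd$. Then $\widetilde\fm^\perp\subseteq\fn^\perp=\fn$, and our identification takes $\widetilde\fm^\perp$ to $\fb$. Hence $\theta(\fb)\subseteq\fm$. Since $\fb$ contains a Cartan subalgebra, all the scalars vanish. Thus $\theta=0$.
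\end{proof}

\begin{proposition}\label{lie} With the above notation, the following hold.
\begin{enumerate}
\item $\rad\fg$ is a bi-ideal, as is every ideal of $\fg$ containing it.
\item If $\fa$ is a nonzero solvable bi-ideal, then $\fa\cap\fr$ is a nonzero bi-ideal.
\item $\fg\cap\fr$ lies in a sub-bialgebra of $\fg$ whose double is solvable.
\item If $\fg$ is semisimple, then $\fd=\fg\ltimes\fg^*$, with $\fg^*=\fr^\perp$ an abelian Lagrangian ideal.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\fa\supseteq\rad\fg$ be an ideal. Then $\fa\supseteq\fg\cap\fr$, so $\fg\subseteq\fa^\perp\subseteq\fg+\fr^\perp$. Hence
$$\fa^\perp=\fg+(\fa^\perp\cap\fr^\perp).$$
The second summand is $\fg$-stable, and it is abelian by Lemma \ref{key}. So $\fa^\perp$ is a subalgebra.

(2) The space $(\fa\cap\fr)^\perp=\fa^\perp+\fr^\perp$ is a subalgebra, so $\fa\cap\fr$ is a bi-ideal. Suppose it is zero. Then $\fa^\perp+\fr^\perp=\fd$, and Lemma \ref{key} shows that $\fa^\perp$ maps onto $\fl$. By invariance $\fa$ is an ideal of $\fa^\perp$. Its image is therefore a solvable ideal of $\fl$, and so is zero. This gives $\fa\subseteq\fr$, whence $\fa=0$.

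(3) Apply Lemma \ref{dictionary}(1) to the solvable subalgebra $\fq=\widetilde\fm$.

(4) Here $\fg\cap\fr=0$, so $\fg+\fr^\perp=\fd$. The ideal $\fr^\perp$ is abelian and isotropic, and is thus a Lagrangian complement to $\fg$.
\end{proof}

\subsection{Chains of subalgebras} Call a chain of subalgebras \emph{complete} if each term has codimension $1$ in the next.

\begin{lemma}\label{chains} Let $\fc$ be a subalgebra of a finite dimensional Lie algebra $\fd$.
\begin{enumerate}
\item If $\fd$ is solvable, there is a complete chain from $\fc$ to $\fd$.
\item If $\fc$ is solvable, there is such a chain if and only if every simple summand of $\fd/\rad\fd$ is $\mathfrak{sl}_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lie's theorem $\fd$ has a complete flag of ideals. Add $\fc$ to each term and delete repetitions.

(2) Given a chain, use (1) to extend it down to $0$. Its image shows that every simple quotient of $\fd$ has a subalgebra of codimension $1$. The only simple Lie algebra with such a subalgebra is $\mathfrak{sl}_2$. Conversely, (1) gives a complete chain from $\fc$ to the inverse image of a suitable Borel subalgebra of $\fd/\rad\fd$. Then adjoin the copies of $\mathfrak{sl}_2$ one at a time.
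\end{proof}

\section{Ado's theorem}

\subsection{Graded Lie bialgebras} We shall apply Theorem \ref{EG} to an infinite dimensional Lie bialgebra.

\begin{lemma}\label{rank} Let $\fG=\bigoplus_{j\ge0}\fG^j$ be a graded conilpotent Lie bialgebra with $\fG^0$ and $\fG^1$ finite dimensional. Then $\Q(\fG)$ is a graded Hopf algebra with $\Q(\fG)^0=\Q(\fG^0)$. The right $\Q(\fG^0)$-module $\Q(\fG)^1$ is free of rank $\dim\fG^1$.
\end{lemma}
\begin{proof}
The universal expressions respect the grading, and the coradical filtration consists of graded subspaces. By \S\ref{quant}, $\gr\Q(\fG)^1=\gr\fG^1\otimes\operatorname{Sym}(\gr\fG^0)$. This is free of rank $\dim\fG^1$ over $\gr\Q(\fG^0)$, and a homogeneous basis lifts.
\end{proof}

\subsection{Proof of Theorem \ref{C}(1)} Hochschild \cite{Ho} showed that a finite dimensional Lie algebra has a faithful finite dimensional module on which every ad-nilpotent element acts nilpotently. Choose such a module $V$ for $\fd$. Then $\fn$ acts nilpotently on $V$.

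Let $\fG=\fg\ltimes\operatorname{Lie}(V)$, where $\operatorname{Lie}(V)$ is the free Lie algebra on $V$, and give $V$ degree $1$. Let $e_i$ and $\xi^i$ be dual bases of $\fg$ and $\fn$, with the convention that $\delta(x)=[x\otimes1+1\otimes x,\sum_ie_i\otimes\xi^i]$ for $x\in\fg$. The formula
$$\delta(v)=\sum_i(\xi^iv\otimes e_i-e_i\otimes\xi^iv)\qquad(v\in V)$$
extends the cobracket of $\fg$ to a Lie bialgebra structure on $\fG$. This is Majid's bosonisation \cite{Maj}. The cocycle and co-Jacobi identities need only be checked on the defining relations and the generators, where they hold because $V$ is a $\fd$-module.

The subcoalgebra $\fg\oplus V$ is dual to the nilpotent Lie algebra $\fn\ltimes V^*$, and it generates $\fG$. By (\ref{drop}), $\fG$ is conilpotent.

Now $M=\Q(\fG)^1$ is an $H$-bimodule and a right $H$-comodule. Let $W$ be its space of coinvariants. The fundamental theorem of Hopf modules gives $M=W\otimes H$, with
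$$h(w\otimes a)=(h_1\cdot w)\otimes h_2a,\qquad\text{where }h\cdot w=h_1wS(h_2).$$
By Lemma \ref{rank}, $W$ is an $H$-module of dimension $\dim V$.

Let $I$ be a Hopf ideal of $H$ with $I\cdot W=0$, and let $\fa$ be the corresponding bi-ideal. The quotient of $\Q(\fG)$ by the ideal generated by $I$ is the pushout of $H/I\leftarrow H\to\Q(\fG)$. The quotient $\fG/\langle\fa\rangle$ by the ideal generated by $\fa$ is the pushout of $\fg/\fa\leftarrow\fg\to\fG$. Since $\Q$ is an equivalence,
$$\Q(\fG)/\langle I\rangle\cong\Q(\fG/\langle\fa\rangle),$$
compatibly with the gradings.

Compare the components of degree $1$. On the left we have $M/(IM+MI)=W\otimes H/I$, which has rank $\dim V$ over $H/I$. On the right the rank is $\dim V/\fa V$, by Lemma \ref{rank}. So $\fa V=0$. As $V$ is faithful, $\fa=0$, and hence $I=0$.

Finally, $\bigcap_{m\ge0}\operatorname{Ann}W^{\otimes m}$ is an ideal and a coideal. It is a Hopf ideal, because $H$ is connected, and it annihilates $W$. So it is zero. \qed

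\section{The solvable radical}

\subsection{Flags in solvable normal subalgebras}

\begin{proposition}\label{flag} If $\fa$ is a solvable bi-ideal of $\fg$, there is a chain of derivation steps from $k$ to $T(\fa)$.
\end{proposition}
\begin{proof}
Use induction on $\dim\fa$, for all $\fg$ at once. Suppose $\fa\ne0$. By Proposition \ref{lie}, $\fa'=\fa\cap\fr$ is a nonzero bi-ideal, and it lies in a sub-bialgebra $\fh$ whose double is solvable.

Apply Lemma \ref{chains}(1) in that double to the annihilator of $\fa'$. By Lemma \ref{dictionary}(2), we obtain a complete chain of bi-ideals of $\fh$ from $0$ to $\fa'$. The corresponding normal left coideal subalgebras of $\Q(\fh)$ form a chain of derivation steps, by (\ref{dimT}) and Lemma \ref{steps}(2). Its last term is contained in $T(\fa')$ and has dimension $\dim\fa'$. By (C2) it equals $T(\fa')$.

Let $\pi:H\to H'=\Q(\fg/\fa')$ be the quotient map. By induction there is a chain of derivation steps
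$$k=T'_0\subset\dots\subset T'_s=T(\fa/\fa')$$
in $H'$, where $s=\dim\fa-\dim\fa'$. Let $T_i$ be the algebra of coinvariants of $H\to H'/T_i'^+H'$. Equivalently, $T_i$ is the inverse image of $H\otimes T_i'$ under $(1\otimes\pi)\Delta$. Then $T_0=T(\fa')$ and $T_s=T(\fa)$, and the $T_i$ are distinct by (C1). By (C2) and (\ref{dimT}), each inclusion $T_i\subset T_{i+1}$ raises the dimension by exactly $1$. Lemma \ref{steps}(3) shows that these inclusions are derivation steps.
\end{proof}

\subsection{Lie's theorem}

\begin{theorem}\label{solvable} For a normal left coideal subalgebra $T=T(\fa)$, the following are equivalent.
\begin{enumerate}
\item The Lie algebra $\fa$ is solvable.
\item $T$ is an iterated Ore extension of $k$ by derivations, each term being a left coideal subalgebra of $H$.
\item Every prime ideal of $T$ is completely prime.
\item $T$ is solvable.
\item $T$ acts by scalars on every finite dimensional simple $H$-module.
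\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2): Combine Proposition \ref{flag} and Lemma \ref{steps}(1).

(2)$\Rightarrow$(3): In characteristic $0$, every prime ideal of an iterated Ore extension of $k$ by derivations is completely prime. This is a theorem of Sigurdsson \cite{Si}.

(3)$\Rightarrow$(4): A matrix algebra of size at least $2$ is not a domain.

(4)$\Rightarrow$(5): Let $M$ be a finite dimensional simple $H$-module. By (4) it has a $1$-dimensional $T$-submodule, with character $\lambda$ say. The ideal $\operatorname{Ann}_TM$ is stable under the adjoint action. So
$$t\longmapsto\big(h\mapsto\lambda(\ad(h)t)\big)$$
is an algebra homomorphism from $T/\operatorname{Ann}_TM$ to $H^*$. By (C3) its image is a finite dimensional domain, and hence is $k\epsilon$. Thus $\lambda(\ad(h)t)=\epsilon(h)\lambda(t)$. The identity $th=h_2\,\ad(S^{-1}h_1)t$ now shows that the $\lambda$-eigenspace of $T$ is an $H$-submodule. So it is $M$.

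(5)$\Rightarrow$(1): Suppose $\fa$ is not solvable. Then there is an ideal $\fc\supseteq\rad\fg$ with $\fg/\fc$ simple and $\fa+\fc=\fg$. By Proposition \ref{lie}(1), $\fc$ is a bi-ideal. Let $\pi:H\to H'=\Q(\fg/\fc)$ be the quotient map. Since $\fa+\fc=\fg$, the Hopf ideals $T^+H$ and $\ker\pi$ have sum $H^+$. So $\pi(T)^+H'=H'^+$, and $\pi(T)=H'$ by (C1).

The largest commutative quotient of $H'$ is $k$. Hence $\epsilon$ is its only character, and $(H'^+)^2=H'^+$. It follows that $H'^+$ annihilates every finite dimensional module whose composition factors have dimension $1$. By Theorem \ref{C}(1), $H'$ must therefore have a finite dimensional simple module of dimension greater than $1$. On this module $T$ does not act by scalars.
\end{proof}

\subsection{Proof of Theorem \ref{A}} By Proposition \ref{lie}(1) we can define $R=T(\rad\fg)$. Parts (1) and (2) follow from Theorem \ref{solvable}. That theorem and Proposition \ref{lie}(1) also show that
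\begin{equation}\label{free}\Q(\fg)\text{ is radical-free if and only if }\fg\text{ is semisimple.}\end{equation}
Since $\overline H=\Q(\fg/\rad\fg)$, part (3) follows from (\ref{free}) and Lemma \ref{normal}(3). \qed

\section{Finite dimensional modules}

\subsection{Classification of the radical-free algebras}\label{class} Let $\fg=\fs$ be semisimple. By Proposition \ref{lie}(4), $\fd=\fs\ltimes\fs^*$. The Lagrangian complement $\fn$ is then the graph of an element $r\in\Lambda^2\fs$, and $\delta$ is the coboundary of $r$, up to sign. The graph is a subalgebra exactly when $r$ satisfies the classical Yang--Baxter equation. By Drinfeld \cite{Dr}, the solutions correspond to pairs $(\fu,\omega)$, where $\fu$ is the image of $r:\fs^*\to\fs$ and $\omega=r^{-1}$ is a nondegenerate $2$-cocycle on $\fu$.

The subalgebra $\fu$ is the projection of $\fn$ to $\fs$, so its elements are nilpotent. Conversely, if $\fu$ consists of nilpotent elements, then $\fn\subseteq\fu\ltimes\fs^*$ is nilpotent. Finally, $\delta$ determines $r$, because $\Lambda^2\fs$ has no nonzero $\fs$-invariants. Together with (\ref{free}) and Theorem \ref{EG}, this proves Theorem \ref{B}(1), with $H(\fs,\fu,\omega)=\Q(\fs,\delta)$.

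For Theorem \ref{B}(4), suppose that $\fg\ne0$ has no bi-ideals except $0$ and $\fg$. By Proposition \ref{lie}(1), $\fg$ is simple or solvable. In the solvable case the bi-ideal $[\fg,\fg]$ is zero. Then every subalgebra of $\fn$ is the annihilator of a bi-ideal, so $\dim\fg=1$ and $H=k[x]$. The converse is clear.

\subsection{Weyl's theorem} The next result completes the proof of Theorem \ref{B}(2).

\begin{proposition}\label{weyl} Let $H=H(\fs,\fu,\omega)$. There is a tensor equivalence, preserving dimensions, between the categories of finite dimensional modules over $H$ and over $\fs$.
\end{proposition}
\begin{proof}
Choose a Borel subalgebra $\fb$ whose nilradical $\fm$ contains $\fu$, and grade $\fs$ by height, so that $\fm=\fs_{>0}$. Let $F^j$ be the sum of the components of height at least $j$ in $H=\operatorname{Sym}(\fs)$, for $j\in\mathbb Z$. The bracket preserves height, and $\delta$ strictly raises it, since $r\in\Lambda^2\fm$. By Theorem \ref{EG}, $F$ is a decreasing Hopf filtration with
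$$\gr_FH=U(\fs).$$
Filter $U(\fs)$ by height in the same way, and denote completions by hats.

\emph{Step 1. Each finite dimensional $H$-module $M$ is annihilated by some $F^j$.} Both $\fm$ and $\fb$ are sub-bialgebras. By Theorem \ref{solvable}, the composition factors of $M$ over $\Q(\fb)$ are characters. These factor through $\Q(\fb/[\fb,\fb])=\Q(\fb/\fm)$, so they vanish on $\Q(\fm)^+$. Thus any product of $\dim M$ elements of $\fm$ annihilates $M$.

Choose a basis of $\fs$ adapted both to $F$ and to the filtration $\fs_{(m)}$. Order it so that the elements of $\fm$ come last. An ordered product of basis elements in $H$ differs from the corresponding monomial of $\operatorname{Sym}(\fs)$ by terms involving brackets. These have smaller coradical degree, and their height is no smaller. By induction on coradical degree, $F^j$ is spanned by the ordered products of total height at least $j$. For large $j$, every such product ends in at least $\dim M$ factors from $\fm$.

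\emph{Step 2. $\widehat H\cong\widehat{U(\fs)}$ as filtered algebras.} The adjoint module $U(\fs)$ is locally finite, so $H^2(\fs,U(\fs))=0$ by Whitehead's lemma. Let $\phi:\fs\to\widehat H$ be a filtered linear map inducing the inclusion $\fs\subset U(\fs)$. Suppose that
$$(x,y)\longmapsto[\phi(x),\phi(y)]-\phi([x,y])$$
raises height by at least $m\ge1$. Its component of degree $m$ is a $2$-cocycle with values in $U(\fs)$. It can therefore be removed by altering $\phi$ by a map of degree $m$. Starting from the inclusion $\fs\subset\operatorname{Sym}(\fs)$, this process converges to a Lie homomorphism. The resulting filtered map $U(\fs)\to\widehat H$ is an isomorphism on associated graded algebras, and so gives an isomorphism of completions.

The conclusion of Step 1 also holds for $U(\fs)$. Hence the finite dimensional modules over $H$, and those over $U(\fs)$, are both identified with the finite dimensional $\widehat H$-modules annihilated by some term of the filtration.

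\emph{Step 3. Tensor products.} The coproducts of $H$ and $U(\fs)$ give two filtered Lie homomorphisms from $\fs$ to the completion of $U(\fs)\otimes U(\fs)$. They induce the same graded map. Since $H^1(\fs,U(\fs)\otimes U(\fs))=0$, successive approximation shows that they are conjugate by an element $J\in1+F^1$.

The action of $J$ is a natural isomorphism between the two tensor products of any pair of finite dimensional modules. Its failure to respect associativity is an $\fs$-module automorphism of a triple tensor product. This automorphism differs from the identity by an operator which strictly raises height. But it commutes with the element of $\fs$ defining the grading, so it is the identity. The same argument applies to the unit constraints.
\end{proof}

\subsection{Proof of Theorem \ref{C}(2) and (3)} Let $M$ be a finite dimensional simple $H$-module. By Theorem \ref{solvable}, $R$ acts on $M$ through a character $\lambda$. Let $M^\vee$ be the dual space, with $(hf)(m)=f(S^{-1}(h)m)$. The evaluation map $M\otimes M^\vee\to k$ and the coevaluation map $k\to M^\vee\otimes M$ are $H$-linear. They make $E=M^\vee\otimes M$ an $H$-module algebra, whose underlying algebra is a matrix algebra, and they make $M$ a right $E$-module.

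Let $t\in R$. Since $\Delta(t)\in H\otimes R$, the element $t$ acts on $E$ by an operator of the form $A\otimes1$. It multiplies the coevaluation element by $\epsilon(t)$, which forces $A=\epsilon(t)$. So $E$ is an algebra in the category of $\overline H$-modules.

By Proposition \ref{weyl}, $E$ corresponds to a finite dimensional algebra $E_0$ on which $\fs$ acts by derivations, and $E_0$ has no proper nonzero $\fs$-stable ideals. In characteristic $0$, derivations preserve the Jacobson radical and the blocks. So $E_0$ is a matrix algebra. Its derivations are inner and $\fs$ is semisimple, so the action comes from a representation of $\fs$. Transporting this back, we obtain an $\overline H$-module $V$ and an isomorphism of module algebras
$$E\cong V^\vee\otimes V.$$

In particular $\dim V=\dim M$, and $V^\vee$ is a left $E$-module. The $H$-module $\chi=M\otimes_EV^\vee$ is the tensor product of a simple right module and a simple left module over a matrix algebra. It therefore has dimension $1$. Moreover
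$$\chi\otimes V\cong M\otimes_EE\cong M.$$
Tensoring with a character preserves simplicity in both directions. So $V$ is simple, and every module $\chi\otimes V$ with $V$ simple is simple.

Suppose that $\chi\otimes V\cong\chi'\otimes V'$. The radical acts on these modules through $\chi$ and $\chi'$, so the two characters agree on $R$. Since $\Delta(R)\subseteq H\otimes R$, the convolution $\chi^{-1}*\chi'$ agrees with $\epsilon$ on $R$. It is thus a character of $\overline H$, and so is trivial. Hence $\chi=\chi'$ and $V\cong V'$. This proves (2).

For (3), take simple modules $\chi\otimes V$ and $\chi'\otimes V'$. The module $V\otimes\chi'$ is simple, so by (2) it has the form $\chi''\otimes V''$. Then
$$(\chi\otimes V)\otimes(\chi'\otimes V')\cong(\chi\otimes\chi'')\otimes(V''\otimes V'),$$
which is semisimple by Proposition \ref{weyl}. \qed

\subsection{Proof of Theorem \ref{B}(3)} One implication is contained in Proposition \ref{weyl}. Conversely, suppose that all finite dimensional $H$-modules are semisimple. The polynomial algebra $\Q(\fg/[\fg,\fg])$ must then be $k$, so $\epsilon$ is the only character of $H$. By Theorem \ref{C}(2), $R^+$ annihilates every finite dimensional simple module, and hence every finite dimensional module. Theorem \ref{C}(1) gives $R=k$. \qed

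\section{Flags and examples}

\subsection{Proof of Theorem \ref{D}} An IHOE is a Hopf algebra with a chain of Hopf subalgebras $k=H_{(0)}\subset\dots\subset H_{(n)}=H$, each an Ore extension of its predecessor. In such a chain $\GK H_{(i)}=i$ \cite{BOZZ}.

(1) By Lemma \ref{steps}(4), $H$ is an IHOE if and only if it has a chain of Hopf subalgebras of dimensions $0,1,\dots,\GK H$. By \S\ref{quant} and Lemma \ref{dictionary}(1), this is equivalent to the existence of a complete chain of subalgebras from $\fn$ to $\fd$. Apply Lemma \ref{chains}(2).

(2) By (\ref{dimT}), a complete flag of normal left coideal subalgebras amounts to a complete flag of bi-ideals of $\fg$. If one exists, then $\fg$ is solvable. By Lemma \ref{dictionary}(2), such a flag is the same as a complete chain of subalgebras from $\fg$ to $\fd$. Now use Lemma \ref{chains}(2), part (1) and Theorem \ref{solvable}.

(3) The ideal $\fr^\perp$ is isotropic by Lemma \ref{key}. Therefore
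$$\dim\fl(H)=\dim\fr^\perp\le\dim\fg=\GK H.$$
A simple Lie algebra other than $\mathfrak{sl}_2$ has dimension at least $8$, so the first claim follows from (1). The second is part of Example \ref{parabolic}. \qed

\subsection{Examples from parabolic subalgebras} The following examples are bicrossproducts of a standard kind. They show that the two modifications we have made to \cite[Question 6.6]{BG} are needed: the radical cannot be required to be a Hopf subalgebra, nor to have a complete flag of normal subalgebras.

\begin{example}\label{parabolic} Let $\fl$ be semisimple. Let $\fp$ be a parabolic subalgebra with nilradical $\fm_+$, and let $\fm_-$ be the nilradical of an opposite parabolic subalgebra. In $\fd=\fl\ltimes\fl^*$, put
$$\fg=\fp\ltimes\operatorname{Ann}\fp,\qquad\fn=\fm_-\ltimes\operatorname{Ann}\fm_-,$$
the annihilators being taken in $\fl^*$. These are complementary Lagrangian subalgebras, and $\fn$ is nilpotent. So $H=\Q(\fg)$ is connected, with $\GK H=\dim\fl$ and $\fl(H)=\fl$.

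By Lemma \ref{dictionary}, $\operatorname{Ann}\fp$ is an abelian sub-bialgebra and a bi-ideal. The quotient is $\fp$, with zero cobracket. Thus $H$ has a commutative normal Hopf subalgebra with quotient $U(\fp)$.
\begin{enumerate}
\item Let $\fl=\mathfrak{sl}_3$ and let $\fp$ be a Borel subalgebra. Then $H$ is solvable of dimension $8$. By Theorem \ref{D}(1) and (2), it is not an IHOE, and it has no complete flag of normal left coideal subalgebras. The commutative subalgebra and the quotient $U(\fp)$ have both properties, so neither property is preserved by extensions.
\item Let $\fl=\mathfrak{sl}_3$ and let $\fp$ be a maximal parabolic subalgebra. The image of $\fn+\rad\fg$ in $\fl$ is $\fm_-+\rad\fp$. This does not contain $[\fm_+,\fm_-]$, so it is not a subalgebra. Hence $\rad\fg$ is not a sub-bialgebra.

It follows that $R$ is not a Hopf subalgebra. For if $R=\Q(\fh)$, then $\fh$ would map to zero in $\fg/\rad\fg$ and would have dimension $\dim\rad\fg$, giving $\fh=\rad\fg$.
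\end{enumerate}
\end{example}

\subsection{Lifts of unipotent groups}\label{lifts} A nilpotent Lie algebra is \emph{Carnot} if it has a positive grading for which it is generated in degree $1$. The next result answers \cite[Questions 6.4 and 6.5]{BG}. The cobracket in its proof is of the kind used by De Smedt \cite{DS}.

\begin{proposition} Let $N$ be a unipotent group. There is a noncommutative connected Hopf algebra $H$ with $\gr H\cong\mathcal O(N)$ if and only if $\operatorname{Lie}N$ is Carnot and $\dim N>1$.
\end{proposition}
\begin{proof}
The Carnot condition is necessary by \cite[Proposition 5.5]{BG}, and $H$ is commutative if $\GK H\le1$.

Conversely, let $D$ be the grading derivation of $\fn=\operatorname{Lie}N$, and let $z\ne0$ be a homogeneous central element. The map $y\mapsto z\wedge Dy$ is a $1$-cocycle, since $z$ is central. It vanishes on $z$, and it satisfies the co-Jacobi identity because $z\wedge z=0$. It is nonzero because $\dim\fn>1$. So the dual Lie bialgebra $\fg$ is conilpotent and nonabelian. By \S\ref{quant}, $\Q(\fg)$ is noncommutative and $\gr\Q(\fg)\cong\mathcal O(N)$.
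\end{proof}

\section{Questions and Discussion}

\subsection{Splitting} Theorem \ref{A} gives a crossed product. We have not proved the stronger form of Levi's theorem, in which the extension splits. Likewise, Proposition \ref{weyl} identifies $H(\fs,\fu,\omega)$ with a twist of $U(\fs)$ only after completion.

\begin{question} Is $H(\fs,\fu,\omega)$ isomorphic to $U(\fs)$ as an algebra? Does $H\to\overline H$ always have a section which is an algebra homomorphism?
\end{question}

\subsection{Primitive ideals} Question 6.1 of \cite{BG}, which asks for a characterisation of the algebras underlying quantum homogeneous spaces, is not settled here. Theorem \ref{C}(1) adds residual finite dimensionality to the known necessary conditions.

For solvable $H$, Theorem \ref{solvable} supplies the complete primality which underlies the orbit method for solvable Lie algebras. This suggests a final problem.

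\begin{question} Let $H=\Q(\fg)$ be solvable. Is its primitive spectrum homeomorphic to the Poisson primitive spectrum of the unipotent Poisson group with Lie bialgebra $\fg^*$?
\end{question}

\end{document}
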